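\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cH{{\mathcal H}}
\def\cJ{{\mathcal J}}
\def\cP{{\mathcal P}}
\def\1{{\bf 1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\begin{document}

\title[The square-free Erd\H{o}s discrepancy problem]
{The square-free Erd\H{o}s discrepancy problem for arbitrary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every sequence $f$ which equals $\pm1$ on the square-free integers and vanishes elsewhere satisfies
\[
\max_{dm\le N}\Big|\sum_{j\le m}f(jd)\Big|\gg\Big(\frac{\log N}{\log\log N}\Big)^{1/2}.
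\]
This settles the square-free variant of the Erd\H{o}s discrepancy problem with no assumption of multiplicativity. On progressions of length at most $X$, the least possible discrepancy is $X^{1/2+o(1)}$. Both results extend to $k$-free integers and to sequences of unit vectors. We also show that, for a nonempty set $\cB$ of pairwise coprime integers none of which is square-free, the $\cB$-free integers can be signed with bounded discrepancy exactly when $\cB$ is finite. The lower bounds rest on a commutator identity on the Boolean cube.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cA\subset\N$. A \emph{sign sequence on $\cA$} is a function $f:\N\to\{-1,0,1\}$ whose support is exactly $\cA$. More generally, a \emph{unit sequence on $\cA$} is a function $f$ from $\N$ to a Hilbert space with $\|f(n)\|=\1_{\cA}(n)$. We write
\[
S_f(d,m):=\sum_{j\le m}f(jd)\quad\text{and}\quad D(f,N):=\max_{dm\le N}\|S_f(d,m)\|,
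\]
and say that $f$ has \emph{bounded discrepancy} if $\sup_N D(f,N)<\infty$. Tao \cite{Tao}, answering a question of Erd\H{o}s \cite{Er}, proved that no unit sequence on $\N$ has bounded discrepancy. The choice of support matters. The non-principal character modulo $3$ is a sign sequence on a set of density $2/3$, and it satisfies $D(f,N)\le1$ for every $N$.

Our subject is the case where $\cA$ is the set of square-free integers, which has the smaller density $6/\pi^2$. Whether the discrepancy must still be unbounded was asked in the course of the Polymath5 project, notably by Kalai \cite{Kalai}, whose probabilistic heuristics for such problems point to growth of roughly $(\log N)^{1/2}$. Aymone \cite{Ay} and Klurman, Mangerel, Pohoata and Ter\"av\"ainen \cite{KMPT} settled the case of multiplicative $f$. Using Tao's work on correlations of multiplicative functions, they showed that in this case the sums $S_f(1,m)$ are already unbounded.

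The general case does not reduce to the multiplicative one in the usual way. The reduction in \cite{Tao} averages over differences $d$ that are divisible by high powers of all small primes, and our sequences vanish identically along such differences. We know of no result in the literature for arbitrary sequences. The following theorem answers the question, and its lower bound has the exponent suggested by the heuristics. Recall that an integer is \emph{$k$-free} if it is not divisible by the $k$-th power of any prime.

\begin{theorem}\label{t:main}
Let $k\ge2$, and let $N$ be sufficiently large in terms of $k$. Every unit sequence $f$ on the $k$-free integers satisfies
\[
D(f,N)\ge\frac13\left(\frac{\log N}{(k-1)\log\log N}\right)^{1/2}.
\]
In particular, every sign sequence on the square-free integers has unbounded discrepancy.
\end{theorem}

For comparison, the quantitative form of Tao's theorem due to McNamara \cite{McN} gives only a small power of an iterated logarithm when $\cA=\N$. Larger bounds were known for supports built for the purpose. Alon and Kalai \cite{Kalai} constructed subsets of $[1,N]$ on which every sign sequence has discrepancy $\gg(\log N/\log\log N)^{1/2}$. Nikolov and Talwar \cite{NT} raised this to $N^{c/\log\log N}$, using a sparse set of square-free integers. These results do not bound the discrepancy of the full set of square-free integers, because the signs placed outside a subset may cancel the imbalance inside it.

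We do not obtain a matching upper bound in terms of $N$. The only one we know is the general bound $N^{O(1/\log\log N)}$ of Alon and Kalai. In terms of the length of the progression, however, we can determine the exponent exactly.

\subsection{Progressions of bounded length and other supports}
For $k\ge2$ and an integer $X\ge2$, put
\[
\Delta_k(X):=\inf_f\ \sup_{d\ge1}\ \max_{m\le X}|S_f(d,m)|,
\]
where $f$ runs over the sign sequences on the $k$-free integers. The corresponding quantity for $\cA=\N$ is $O(\log X)$, as the modified characters of Borwein, Choi and Coons \cite{BCC} show. Once the multiples of $k$-th powers are deleted, square-root cancellation is essentially the best that can be achieved.

\begin{theorem}\label{t:length}
For all $k\ge2$ and all sufficiently large $X$, we have
\begin{equation}\label{e:length}
\Big(\frac{X}{\log X}\Big)^{1/2}\ll\Delta_k(X)\ll(X\log X)^{1/2},
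\end{equation}
and the lower bound holds for unit sequences too. Moreover, there is a single sign sequence $f$ on the $k$-free integers such that
\begin{equation}\label{e:single}
|S_f(d,m)|\ll m^{1/2}(\log 2m)^{5/2}\qquad\text{for all }d,m\ge1.
\end{equation}
The implied constants are absolute.
\end{theorem}

Unboundedness persists when far fewer integers are deleted. Given $\cB\subset\N$, call an integer \emph{$\cB$-free} if no element of $\cB$ divides it.

\begin{theorem}\label{t:Bfree}
Let $\cB$ be a nonempty set of pairwise coprime positive integers, none of which is square-free, and let $\cA$ be the set of $\cB$-free positive integers.
\begin{enumerate}
\item If $\cB$ is finite, then some sign sequence on $\cA$ has bounded discrepancy.
\item If $\cB$ is infinite, then no unit sequence on $\cA$ has bounded discrepancy.
\end{enumerate}
\end{theorem}

\begin{Rem}
In part (2) the set $\cB$ may be arbitrarily sparse. The omitted case $\cB=\emptyset$ is Tao's theorem, which we neither use nor reprove.
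\end{Rem}

Let us describe the argument for square-free integers. If a prime $p$ divides $d$, then every term of $S_f(d,X)$ with $p\mid j$ vanishes. The choice of $d$ therefore switches individual primes on and off. Take $d$ to be the product of all primes up to $X$ outside a set $U$ of primes larger than $\sqrt X$. The only surviving terms are then $j=1$ and $j\in U$. For multiplicative $f$ this already gives a large sum, since we can fill $U$ with primes of the same sign.

A general sequence may adapt its signs to $U$. However, the surviving integers $pd$ have the same shape as $d$, with $U\setminus\{p\}$ in place of $U$. So all these sums are obtained by applying one operator $T$ to one function on the Boolean cube. We show that $T^*T-TT^*$ is diagonal, and that it is large and positive on average when each prime belongs to $U$ with probability $1/3$. This gives a lower bound for the mean square which depends only on the norms $\|f(n)\|$.

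In Theorem \ref{t:Bfree}, most primes cannot be switched off. We diagonalize multiplication by those primes with the Fourier transform, as in the Polymath5 reduction used in \cite{Tao}. Their only effect is then to insert phases in $T$ and to add a scalar to it, and neither changes the commutator.

Section \ref{S:cube} contains the inequality on the cube, Lemma \ref{l:key}. In Section \ref{S:app} we apply it to $k$-free integers and deduce Theorem \ref{t:main}. Section \ref{S:rest} supplies the intervals needed for sparse $\cB$ and proves Theorems \ref{t:length} and \ref{t:Bfree}. Throughout, $p$ denotes a prime. By complexifying, we may assume that all Hilbert spaces are complex.

\section{A mean square inequality on the Boolean cube}\label{S:cube}

All our lower bounds come from the following lemma. Its proof uses the classical commutation relation between the raising and lowering operators on subsets of a finite set; see, for example, Proctor \cite{Pr}.

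\begin{lemma}\label{l:key}
Let $I$ be a set of $t$ elements, and let $G$ be a function from the subsets of $I$ to a Hilbert space $\cH$. Let $c\in\C$, and let $z_i$, $i\in I$, be complex numbers of modulus $1$. Let $U$ be a random subset of $I$ containing each element independently with probability $1/3$. Then
\begin{equation}\label{e:key}
\E\,\Big\|cG(U)+\sum_{i\in U}z_iG(U\setminus\{i\})\Big\|^2
\ge\frac12\,\E\Big[(t-2|U|)\,\|G(U)\|^2\Big].
\end{equation}
If all values of $G$ are unit vectors, the right-hand side equals $t/6$.
\end{lemma}

\begin{proof}
Consider the Hilbert space of functions $g:2^I\to\cH$ with norm given by $\|g\|^2=\sum_{U\subset I}\|g(U)\|^2$. For $i\in I$ define
\[
(a_ig)(U):=\1_{i\in U}\,g(U\setminus\{i\}).
\]
The adjoint of this operator is
\[
(a_i^*g)(U)=\1_{i\notin U}\,g(U\cup\{i\}).
\]
If $i\ne j$, then both $(a_i^*a_jg)(U)$ and $(a_ja_i^*g)(U)$ are equal to
\[
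\1_{i\notin U}\,\1_{j\in U}\,g\big((U\cup\{i\})\setminus\{j\}\big),
\]
so $a_i^*$ and $a_j$ commute. For $i=j$ we have instead
\[
(a_i^*a_ig)(U)=\1_{i\notin U}\,g(U),\qquad (a_ia_i^*g)(U)=\1_{i\in U}\,g(U).
\]
Now put
\[
T:=c\cdot\mathrm{Id}+\frac1{\sqrt2}\sum_{i\in I}z_ia_i.
\]
Since $|z_i|=1$, these relations give
\[
T^*T-TT^*=\frac12\sum_{i,j\in I}\overline{z_i}z_j\,(a_i^*a_j-a_ja_i^*)
=\frac12\sum_{i\in I}(a_i^*a_i-a_ia_i^*).
\]
The last operator is multiplication by $\frac12(t-2|U|)$. Hence, for every $g$,
\begin{equation}\label{e:commutator}
\|Tg\|^2\ge\|Tg\|^2-\|T^*g\|^2=\frac12\sum_{U\subset I}(t-2|U|)\,\|g(U)\|^2.
\end{equation}

Let $w(U)=(1/3)^{|U|}(2/3)^{t-|U|}$ be the probability of the set $U$, and choose $g(U)=w(U)^{1/2}G(U)$. For $i\in U$ we have $w(U\setminus\{i\})=2w(U)$, and so
\[
(Tg)(U)=w(U)^{1/2}\Big(cG(U)+\sum_{i\in U}z_iG(U\setminus\{i\})\Big).
\]
For this $g$, inequality \eqref{e:commutator} is exactly \eqref{e:key}. The final assertion follows from $\E|U|=t/3$.
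\end{proof}

\begin{Rem}
The right-hand side of \eqref{e:key} does not involve $c$ or the $z_i$, and it is linear in the numbers $\|G(U)\|^2$. This will allow us to sum the inequality over Fourier modes in Section \ref{S:rest}.
\end{Rem}

\section{Application to $k$-free integers and proof of Theorem \ref{t:main}}\label{S:app}

We first use Lemma \ref{l:key} to treat progressions of a prescribed length.

\begin{corollary}\label{c:length}
Let $k\ge2$ and $X\ge2$ be integers, and put $P=\prod_{p\le X}p^{k-1}$. For every unit sequence $f$ on the $k$-free integers there is a divisor $d$ of $P$ with
\[
\|S_f(d,X)\|^2\ge\frac{\pi(X)-\pi(\sqrt X)}{6}.
\]
\end{corollary}

\begin{proof}
Let $I$ be the set of primes in $(\sqrt X,X]$. For $U\subset I$ put
\[
d_U:=P\prod_{p\in U}p^{-1},\qquad G(U):=f(d_U).
\]
As $k\ge2$, the number $d_U$ is an integer. It divides $P$, so it is $k$-free and $G(U)$ is a unit vector.

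Let $1\le j\le X$. A prime $p\le X$ has exponent $k-2$ in $d_U$ if $p\in U$, and exponent $k-1$ otherwise. Therefore $jd_U$ is $k$-free exactly when $j$ is a product of distinct primes of $U$. Any two primes of $U$ have product greater than $X$, so this happens only for $j=1$ and for $j\in U$. Since $pd_U=d_{U\setminus\{p\}}$ for $p\in U$, we obtain
\[
S_f(d_U,X)=G(U)+\sum_{p\in U}G(U\setminus\{p\}).
\]
Lemma \ref{l:key}, with $c=1$ and every $z_p=1$, gives $\E\|S_f(d_U,X)\|^2\ge|I|/6$. Some $U$ attains at least this average.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Apply Corollary \ref{c:length} with
\[
X=\Big\lfloor\frac{9\log N}{10(k-1)}\Big\rfloor.
\]
As $N\to\infty$ with $k$ fixed, the prime number theorem gives
\[
\log(PX)=(k-1+o(1))X=\Big(\frac9{10}+o(1)\Big)\log N.
\]
Thus $dX\le N$ for every $d\mid P$, once $N$ is large. Using the prime number theorem again, we conclude that
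\[
D(f,N)^2\ge\frac{\pi(X)-\pi(\sqrt X)}6
=\Big(\frac3{20}+o(1)\Big)\frac{\log N}{(k-1)\log\log N}.
\]
The error terms do not depend on $f$, and $3/20>1/9$.
\end{proof}

\section{Proofs of Theorems \ref{t:length} and \ref{t:Bfree}}\label{S:rest}

The upper bounds use two known results. The first is the Lov\'asz local lemma in its symmetric form \cite[Corollary 5.1.2]{AS}.

\begin{lemma}\label{l:LLL}
Consider finitely many events, each of probability at most $\eta$. Suppose that each event is mutually independent of all the others apart from at most $L$ of them. If $e\eta(L+1)\le1$, then with positive probability none of the events occurs.
\end{lemma}

The second is the Koml\'os conjecture, proved recently by Guo, Fang and Lu. An elementary proof is given by Karingula and Lovett \cite{KL}. We use it only for \eqref{e:single}.

\begin{lemma}\label{l:Komlos}
There is an absolute constant $K$ with the following property. For any vectors $v_1,\dots,v_s\in\R^h$ with $\|v_i\|_2\le1$, there are signs $\varepsilon_i\in\{-1,1\}$ such that $\|\sum_i\varepsilon_iv_i\|_\infty\le K$.
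\end{lemma}

For Theorem \ref{t:Bfree} we need an interval in which many primes from a given set act separately. When the set is sparse, we place these primes by the Chinese remainder theorem and sieve out the others. A similar choice of intervals is made in the rotation trick of \cite{KMPT}.

\begin{lemma}\label{l:interval}
Let $\cP$ be an infinite set of primes and let $t\ge1$. There are a finite interval $J$ of positive integers, distinct primes $p_1,\dots,p_t\in\cP$, and distinct integers $m_1,\dots,m_t\in J$ such that, for every $i$,
\begin{enumerate}
\item $m_i$ is the only multiple of $p_i$ in $J$;
\item $m_i/p_i$ has no prime factor in $\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
If some interval $(X/2,X]$ contains $t$ primes $p_1,\dots,p_t$ of $\cP$, take $J=[1,X]\cap\Z$ and $m_i=p_i$.

Otherwise every such interval contains fewer than $t$ primes of $\cP$, and hence
\begin{equation}\label{e:sparse}
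|\cP\cap[1,x]|\ll t\log x\quad(x\ge2),\qquad \sum_{p\in\cP}\frac1p<\infty.
\end{equation}
Choose $z$ such that $\sum_{p\in\cP,\,p>z}1/p<1/(2t)$, and let $W$ be the product of the primes of $\cP$ up to $z$. Choose distinct $p_1,\dots,p_t\in\cP$ larger than $\max(z,tW)$, and put $Q=Wp_1^2\cdots p_t^2$. By the Chinese remainder theorem there is $y_0\in[1,Q]$ with
\[
y_0\equiv1\pmod W,\qquad y_0+iW\equiv p_i\pmod{p_i^2}\quad(1\le i\le t).
\]
For an integer $u\ge1$ to be chosen, set
\[
y=y_0+Qu,\qquad J=(y,y+tW]\cap\Z,\qquad m_i=y+iW.
\]
The interval $J$ has $tW<p_i$ elements, so (1) holds. Moreover, $m_i/p_i$ is coprime to $Wp_i$ by the congruences, and to $p_j$ for $j\ne i$ by (1).

It remains to exclude the primes $p\in\cP$ with $p\nmid Q$, all of which exceed $z$. Let $u$ range over $1,\dots,L$. Such a prime divides one of $m_1,\dots,m_t$ for at most $t(L/p+1)$ values of $u$, and it does so for no value if $p>Q(L+1)+tW$. By \eqref{e:sparse} and the choice of $z$, the number of excluded values is at most $L/2+O_{t,Q}(\log L)$. This is less than $L$ for large $L$, and any remaining $u$ gives (2).
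\end{proof}

\begin{proof}[Proof of Theorem \ref{t:length}]
The lower bound in \eqref{e:length} follows from Corollary \ref{c:length} and the prime number theorem.

For the upper bound, fix $N$ and give the $k$-free integers up to $N$ independent uniform signs. Let $\lambda=(2X\log(2eX^3))^{1/2}$. For $d\le N/X$, let $E_d$ be the event that $|S_f(d,m)|>\lambda$ for some $m\le X$. Hoeffding's inequality and the union bound give
\[
\mathbb P(E_d)\le2X\exp\Big(-\frac{\lambda^2}{2X}\Big)=\frac1{eX^2}.
\]
The events $E_d$ and $E_{d'}$ involve a common sign only if $d'=dj/j'$ for some $j,j'\le X$. For a given $d$, this leaves at most $X^2-1$ values $d'\ne d$. By Lemma \ref{l:LLL}, some choice of signs avoids every $E_d$. Letting $N\to\infty$ and passing to a pointwise convergent subsequence of these choices, we obtain $\Delta_k(X)\le\lambda$.

We turn to \eqref{e:single}. For $r\ge0$, let $\cJ_r$ be the family of integer intervals $[a2^l,(a+1)2^l)$, with $a\in\N$ and $0\le l\le r$, that are contained in $[2^r,2^{r+1})$. Put
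\[
w_r:=\big(2^{r+1}(r+1)^3\big)^{1/2}.
\]
Fix $N$. To each $k$-free $n\le N$ we attach a vector $v_n$, with coordinates indexed by the pairs $(d,J)$ such that $J\in\bigcup_r\cJ_r$ and $d\max J\le N$. For $J\in\cJ_r$, the $(d,J)$ coordinate is $1/w_r$ if $n=jd$ for some $j\in J$, and it is $0$ otherwise. Here $j$ determines $d$, and each of the $2^r$ integers in $[2^r,2^{r+1})$ lies in $r+1$ intervals of $\cJ_r$. Therefore
\[
\|v_n\|_2^2\le\sum_{r\ge0}\frac{2^r(r+1)}{w_r^2}=\frac{\pi^2}{12}<1.
\]
Apply Lemma \ref{l:Komlos} and let $N\to\infty$ along a subsequence, as before. We obtain a sign sequence $f$ on the $k$-free integers with
\[
\Big|\sum_{j\in J}f(jd)\Big|\le Kw_r\qquad(d\ge1,\ r\ge0,\ J\in\cJ_r).
\]
If $2^R\le m<2^{R+1}$, then $\{1,\dots,m\}$ is the disjoint union of the blocks $[2^r,2^{r+1})$ with $r<R$ and at most $R+1$ members of $\cJ_R$. Hence
\[
|S_f(d,m)|\le K\sum_{r<R}w_r+K(R+1)w_R\ll m^{1/2}(\log2m)^{5/2}.\qedhere
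\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Bfree}]
Suppose first that $\cB$ is finite. Let $Q$ be the product of its elements, and fix $b\in\cB$. For $n\in\Z$, let $f(n)$ be the sign of $\sin(\pi n/b)$ if $n$ is $\cB$-free, and $0$ otherwise. The sine vanishes only at multiples of $b$, so $f$ restricts to a sign sequence on $\cA$. For every $d$, the function $j\mapsto f(jd)$ is odd and has period $2Q$. Its sum over a period is therefore zero, and $|S_f(d,m)|\le2Q$. This proves (1).

Now let $\cB$ be infinite, and suppose that $f$ is a unit sequence on $\cA$ with $\|S_f(d,m)\|\le C$ for all $d,m$. We shall show that $t\le24C^2$ for every $t\in\N$, which is impossible.

For each $b\in\cB$ fix a prime $p(b)$ with $p(b)^2\mid b$. These primes are distinct, so they form an infinite set $\cP$. Take $J$, $p_i$ and $m_i$ from Lemma \ref{l:interval}. Let $\cB_J$ be the set of $b\in\cB$ that have a prime factor in common with some element of $J$. It is finite, because the elements of $\cB$ are pairwise coprime. Let $q_1,\dots,q_r$ be the primes outside $\cP$ that divide some element of $J$, and write $q^a=q_1^{a_1}\cdots q_r^{a_r}$ for $a\in\Z_{\ge0}^r$. For $U\subset\{1,\dots,t\}$ put
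\[
p_U:=\prod_{i\in U}p_i,\qquad
d(U,a):=\frac{q^a}{p_U}\prod_{b\in\cB_J}\frac b{p(b)}.
\]
Each $p_i$ equals $p(b)$ for some $b\in\cB_J$, and it then divides $b/p(b)$. So $d(U,a)$ is an integer.

We claim that, for $m\in J\cup\{1\}$,
\begin{equation}\label{e:survive}
m\,d(U,a)\in\cA\quad\Longleftrightarrow\quad \nu_p(m)\le\nu_p(p_U)\ \text{ for all }p\in\cP,
\end{equation}
where $\nu_p$ is the $p$-adic valuation. An element $b\notin\cB_J$ of $\cB$ is coprime to $m\,d(U,a)$, so it does not divide this number, and $\nu_{p(b)}(m)=0$. For $b\in\cB_J$, write $b=p^\ell b'$ with $p=p(b)$ and $p\nmid b'$. The factor $b'$ has no prime factor in $\cP$, so it divides $d(U,a)$. Also
\[
\nu_p\big(d(U,a)\big)=\ell-1-\nu_p(p_U).
\]
Thus $b\mid m\,d(U,a)$ exactly when $\nu_p(m)>\nu_p(p_U)$, and \eqref{e:survive} follows.

Taking $m=1$ in \eqref{e:survive}, we see that $F(U,a):=f(d(U,a))$ is a unit vector. Let $J_0$ be the set of $m\in J$ with no prime factor in $\cP$. We may write $m=q^{\alpha(m)}$ for $m\in J_0$, and $m_i=p_iq^{\beta(i)}$ by Lemma \ref{l:interval}(2). By \eqref{e:survive} and Lemma \ref{l:interval}(1), the elements $m\in J$ with $m\,d(U,a)\in\cA$ are those of $J_0$ and the $m_i$ with $i\in U$. Consequently
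\begin{equation}\label{e:row}
\sum_{m\in J}f\big(m\,d(U,a)\big)
=\sum_{m\in J_0}F\big(U,a+\alpha(m)\big)+\sum_{i\in U}F\big(U\setminus\{i\},a+\beta(i)\big).
\end{equation}
As $J$ is an interval, the left-hand side has norm at most $2C$.

Let $M$ be a large integer. Restrict $F(U,\cdot)$ to $\{0,\dots,M-1\}^r$, and identify this box with $\Gamma=(\Z/M\Z)^r$; if $r=0$, this is the trivial group. Let $\Phi(U,a)$ denote the right-hand side of \eqref{e:row} with the additions carried out in $\Gamma$. For all but a proportion $O_J(1/M)$ of the points $a$, no coordinate wraps around, and then $\|\Phi(U,a)\|\le2C$. For the remaining points, $\|\Phi(U,a)\|\le|J|$. Hence, for every $U$,
\begin{equation}\label{e:upper}
\frac1{|\Gamma|}\sum_{a\in\Gamma}\|\Phi(U,a)\|^2\le4C^2+O_J(1/M).
\end{equation}

Now expand $F(U,a)=\sum_\chi G_\chi(U)\chi(a)$ in the characters $\chi$ of $\Gamma$. Parseval's identity gives
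\begin{equation}\label{e:parseval}
\sum_\chi\|G_\chi(U)\|^2=1\qquad\text{for every }U.
\end{equation}
With $c_\chi:=\sum_{m\in J_0}\chi(\alpha(m))$, it also gives
\[
\frac1{|\Gamma|}\sum_{a\in\Gamma}\|\Phi(U,a)\|^2
=\sum_\chi\Big\|c_\chi G_\chi(U)+\sum_{i\in U}\chi(\beta(i))\,G_\chi(U\setminus\{i\})\Big\|^2.
\]
Average this identity over the random set $U$ of Lemma \ref{l:key}, and apply that lemma to each $\chi$. By \eqref{e:upper} and \eqref{e:parseval},
\[
4C^2+O_J(1/M)\ge\frac12\,\E\Big[(t-2|U|)\sum_\chi\|G_\chi(U)\|^2\Big]=\frac t6.
\]
Letting $M\to\infty$ gives $t\le24C^2$, which completes the proof of (2).
\end{proof}

\end{document}
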